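\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\def\m{\mathfrak m}
\def\cO{\mathcal O}
\title{Commuting nilpotent matrices, and the conormal module in height three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
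\maketitle

\begin{abstract}
Let $T$ be a regular local ring containing a field, and let $I$ be a perfect ideal of height three that is generically a complete intersection. When $T/I$ is Gorenstein, the conormal module $I/I^2$ is Cohen--Macaulay, by a theorem of J.~Herzog. The converse goes back to a conjecture of W.~Vasconcelos. It has been known only for special classes of ideals, and it fails in large height.

We first bound the dimension of families of commuting nilpotent pairs having a large socle, by fixing the Jordan partition of one matrix and letting the other move in its nilpotent commutator. We then present an Artinian quotient $S/J$ of $S=K[[t,x,y]]$ by an arc in a variety of commuting pairs. The dimension bounds show that $\ell(J/J^2)\ge 3\,\ell(S/J)$, with equality exactly when $S/J$ is Gorenstein. This proves the converse in height three, over fields of every characteristic. In particular, the square of the ideal of a finite set of points in $\mathbb P^3$ is saturated if and only if the set is arithmetically Gorenstein.
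\end{abstract}

\section{Socles of commuting nilpotent pairs}\label{sec1}
\subsection{Introduction}
In this paper $K$ is an algebraically closed field of arbitrary characteristic, and $\ell$ denotes length. Varieties are reduced, and their points are closed points.

Let $T$ be a regular local ring and $I$ a perfect ideal, so that $T/I$ is Cohen--Macaulay. Suppose that $I$ is generically a complete intersection: $I_{\mathfrak p}$ is generated by a regular sequence for each minimal prime $\mathfrak p$ of $I$. By the depth lemma, the conormal module $I/I^2$ is Cohen--Macaulay if and only if $T/I^2$ is. J.~Herzog showed that in height two this happens only for complete intersections, and that in height three it happens for all Gorenstein ideals \cite{He}. A conjecture of W.~Vasconcelos \cite{V1,V2} predicts a converse. In the form studied by P.~Mantero and Y.~Xie \cite{MX}, the problem is whether
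\begin{equation}\label{conjeq}
I/I^2 \text{ Cohen--Macaulay}\ \Longrightarrow\ T/I \text{ Gorenstein}.
\end{equation}
(This is not the conjecture of Vasconcelos on the projective dimension of $I/I^2$, proved by B.~Briggs \cite{Brg}.)

C.~Huneke and B.~Ulrich proved \eqref{conjeq} for ideals in the linkage class of a complete intersection \cite{HU}. G.~Rinaldo, N.~Terai and K.~Yoshida proved it for Stanley--Reisner ideals whose square is Cohen--Macaulay over every field \cite{RTY}. Mantero and Xie proved it for several further classes, including ideals of small multiplicity, and they gave counterexamples in larger height, among them ten points in $\mathbb P^5$ \cite{MX}. To our knowledge the first case beyond Herzog's, that of height three, has remained open. We settle it for rings containing a field (see Theorem \ref{vascthm} below).

\begin{thm}\label{thm1}
Let $T$ be a regular local ring containing a field, and let $I$ be a perfect ideal of height three that is generically a complete intersection. Then $I/I^2$ is Cohen--Macaulay if and only if $T/I$ is Gorenstein.
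\end{thm}

We deduce this from a statement about all Artinian quotients in three variables, whether smoothable or not (Theorems \ref{ineqthm} and \ref{equalthm}).

\begin{thm}\label{thm2}
Let $S$ be a three-dimensional regular local ring containing a field, and let $J$ be an ideal primary to the maximal ideal.
\begin{enumerate}[A.]
\item We have $\ell(S/J^2)\ge 4\,\ell(S/J)$, that is, $\ell(J/J^2)\ge 3\,\ell(S/J)$.
\item Equality holds if and only if $S/J$ is Gorenstein.
\end{enumerate}
\end{thm}

The ``if'' statements are Herzog's. For the rest we use the method of R.~Basili and A.~Iarrobino \cite{BI}. They view an Artinian algebra in two variables as a pair $(A,B)$ of commuting nilpotent matrices, fix the Jordan partition of $B$, and let $A$ vary in the irreducible variety $\mathcal N_B$ of nilpotent matrices commuting with $B$. One well chosen ideal then gives information about the generic $A$. In Section \ref{sec1} we use this to bound the dimension of families of pairs with a large socle.

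In Section \ref{sec2} the third variable becomes the parameter of an arc in a variety of such pairs. The difference $\ell(S/J^2)-4\ell(S/J)$ is then the order along the arc of a fractional ideal. One dimension bound shows that this fractional ideal has no poles. A finer bound shows that it vanishes at every non-Gorenstein point, by comparison with four-generated ideals.

\subsection{Socle and generators in $\mathcal N_B$}
Let $R=K[x,y]$, $\m=(x,y)$ and $V=K^n$. We write $\mathcal M(n)$ for the variety of pairs $\pi=(A,B)$ of commuting $n\times n$ matrices, and $\mathcal H(n)$ for the subvariety where $A$ and $B$ are nilpotent. A pair $\pi$ makes $V$ an $R$-module $V_\pi$, with $x$ acting as $A$ and $y$ as $B$. We denote its annihilator by $\Ann\pi$, so $R/\Ann\pi\cong K[A,B]$. We call $\pi$ \emph{cyclic} if $V_\pi$ is cyclic, in which case $V_\pi\cong R/\Ann\pi$. The cyclic pairs form an open subset $\mathcal M^\circ(n)$.

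\begin{lemma}\label{closedlem}
The condition $\Ann\pi\subset\Ann\pi'$ is closed on $\mathcal M^\circ(n)\times\mathcal M(n)$.
\end{lemma}
\begin{proof}
Near a given cyclic pair, choose a vector $u$ and monomials $m_1,\dots,m_n$ such that the $m_j(\pi)u$ are a basis of $V$. For $f\in R$ we have $f(\pi)=\sum c_j(\pi)m_j(\pi)$, where the $c_j$ are regular functions by Cramer's rule. The condition says that $f(\pi')=\sum c_j(\pi)m_j(\pi')$ for every $f$.
\end{proof}

\begin{definition}
For $\pi=(A,B)\in\mathcal H(n)$ we let $\sigma(\pi)=\dim(\ker A\cap\ker B)$, the dimension of the socle of $V_\pi$. The \emph{defect} of a constructible subset $X\subset\mathcal H(n)$ is $n^2-1-\dim X$.
\end{definition}

Given a nilpotent matrix $B$, we denote by $\mathcal C_B$ its centralizer, by $\mathcal N_B$ the set of nilpotent elements of $\mathcal C_B$, and by $\rho:\mathcal C_B\to\End(\ker B)$ the restriction map. Part (i) of the next lemma is known \cite{Bar,Bas,BI}. We include a proof, since it also gives the other parts.

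\begin{lemma}\label{NBlem}
Suppose that the Jordan partition of $B$ has $r$ parts.
\begin{enumerate}[i.]
\item $\mathcal N_B$ is irreducible, of codimension $r$ in $\mathcal C_B$.
\item The set of $A\in\mathcal N_B$ with $\sigma(A,B)\ge s$ has codimension at least $\binom s2$ in $\mathcal N_B$. It is empty if $s>r$.
\item The set of $A\in\mathcal N_B$ with $\sigma(A,B)=r$ is the linear space $\ker\rho$. Its codimension in $\mathcal N_B$ is $\binom r2$ if the parts are distinct, and is larger otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism $K[y]/(y^a)\to K[y]/(y^b)$ can be nonzero on the socle exactly when $a\le b$. So $\rho$ maps $\mathcal C_B$ onto the algebra $\mathfrak P$ of endomorphisms of $\ker B$ that preserve the subspaces $\ker B\cap\im B^i$. This is a parabolic subalgebra of $\mathfrak{gl}_r$, and it is a Borel subalgebra exactly when the parts are distinct. If $\rho(A)=0$, then $A(\ker B^i)\subset\ker B^{i-1}$ for all $i$. Hence $A\in\mathcal C_B$ is nilpotent if and only if $\rho(A)$ is. Thus $\mathcal N_B$ is the inverse image, under a linear surjection, of the nilpotent cone $\mathcal N(\mathfrak P)$. Also $\sigma(A,B)=\dim\ker(\rho(A))$.

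Let $G$ be the unit group of $\mathfrak P$, let $G_0\subset G$ be the upper triangular subgroup in an adapted basis, and let $\mathfrak n$ be the space of strictly upper triangular matrices. The map $G\times^{G_0}\mathfrak n\to\mathcal N(\mathfrak P)$ is onto. It is one-to-one over the regular nilpotent elements, as each of these preserves a unique complete flag. So $\mathcal N(\mathfrak P)$ is irreducible of dimension $\dim\mathfrak P-r$. This gives (i) and (iii), and reduces (ii) to the same estimate inside $\mathfrak n$.

The $j$-th column of a matrix in $\mathfrak n$ lies in $K^{j-1}$. Let $j_1<\dots<j_k$ index the columns that are combinations of earlier columns, so that $k$ is the dimension of the kernel. The columns preceding the $j_i$-th span a subspace of dimension $j_i-i$, which has codimension $i-1$ in $K^{j_i-1}$. So the matrices with given $j_1,\dots,j_k$ have codimension at least $\sum_i(i-1)=\binom k2$.
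\end{proof}

For cyclic pairs, the socle bound in the next proposition is a known bound on the punctual Hilbert scheme: see \cite{Br,I} and \cite{BCJ}.

\begin{proposition}\label{defectprop}
The following hold in $\mathcal H(n)$, for $n\ge1$.
\begin{enumerate}[i.]
\item The pairs with $\sigma\ge s$ have defect at least $\binom{s+1}2-1$. So do the pairs whose module needs at least $s$ generators. In particular $\dim\mathcal H(n)\le n^2-1$, and the non-cyclic pairs have defect at least $2$.
\item The non-cyclic pairs with $\sigma\ge3$ have defect at least $6$.
\item Let $X$ be an irreducible component of the set of cyclic pairs with $\sigma\ge2$, and suppose that $X$ has defect $2$. Then $\sum_{\pi\in X}\Ann\pi\supset\m^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a partition $P$ with $r$ parts. Consider a conjugation invariant set of pairs in which $B$ has partition $P$, and $A$ lies in a subset of codimension $e$ of $\mathcal N_B$. Its dimension is $(n^2-\dim\mathcal C_B)+(\dim\mathcal C_B-r-e)$, so
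\begin{equation}\label{defecteq}
\text{its defect is } r-1+e .
\end{equation}
For $\sigma\ge s$ we have $r\ge s$ and $e\ge\binom s2$. This proves the first claim of (i). Transposition replaces a module by its dual, and gives the second.

We show (ii). If $r\ge4$, then \eqref{defecteq} is at least $3+3$. Let $r=3$, so that $A\in\ker\rho$. If two parts are equal, then $e\ge4$. If $P=(a,b,c)$ with $a>b>c$, consider the module
\[
R/(y^a,\,xy^b,\,x^2y^c,\,x^3).
\]
It is cyclic, $y$ acts on it with partition $P$, and $x$ kills the kernel of $y$. So the non-cyclic pairs form a proper closed subset of the linear space $\ker\rho$, and again $e\ge4$.

We show (iii). By \eqref{defecteq} and Lemma \ref{NBlem}, the pairs with $\sigma\ge2$ and $B$ of partition $P$ have defect greater than $2$, unless $P=(a,b)$ with $a>b$. In that case they form a vector bundle $\Sigma_P$ over the orbit of $B$, irreducible of defect $2$. Hence $X$ is the set of cyclic pairs in the closure of one such $\Sigma_P$. The module
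\[
R/(x^2-xy,\,xy^b,\,y^a)
\]
has basis $1,y,\dots,y^{a-1};\,x,xy,\dots,xy^{b-1}$. On it $y$ has partition $(a,b)$, and $x$ kills the kernel of $y$. So it gives a point of $X$, and $\sum_{\pi\in X}\Ann\pi$ contains $x(x-y)$. The connected group $\mathrm{GL}_2(K)$ acts on pairs by linear substitution, and it preserves the component $X$. The sum therefore contains every product of two independent linear forms, and these products generate $\m^2$.
\end{proof}

We will need to count two pairs and a vector together.

\begin{definition}\label{tripledef}
For $\tau\ge3$, let $\mathcal T_\tau(n)$ be the set of $(\pi,\pi',v)\in\mathcal H(n)\times\mathcal H(n)\times V$ such that
\begin{enumerate}[a.]
\item $\pi$ is cyclic, $\sigma(\pi)\ge2$, and $\Ann\pi\subset\Ann\pi'$;
\item $\sigma(\pi')=\tau$;
\item $V_{\pi'}/Rv$ is cyclic, and if $\sigma(\pi)=2$ it has $R/\m^2$ as a quotient.
\end{enumerate}
\end{definition}

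\begin{proposition}\label{tripleprop}
We have $\dim\mathcal T_\tau(n)\le 2(n^2-1)+n-(\tau+6)$.
\end{proposition}
\begin{proof}
We add the defects for $\pi$ and $\pi'$ given by Proposition \ref{defectprop}(i). When $\tau\ge4$ the sum is at least $\binom{\tau+1}2+1\ge\tau+6$. When $\tau=3$ and $\sigma(\pi)\ge3$ it is at least $10$.

It remains to consider the triples with $\tau=3$ and $\sigma(\pi)=2$. Here $\pi'$ is not cyclic: otherwise the two annihilators would have the same colength, so they would be equal, and $\sigma(\pi)=\sigma(\pi')$. By Proposition \ref{defectprop}(ii) the sum of the defects is at least $2+6=8$, and we need $9$.

Suppose that these triples have dimension exactly $2(n^2-1)+n-8$. They then include a nonempty open subset of $X\times X'\times V$, where $X$ is as in Proposition \ref{defectprop}(iii) and $X'\subset\mathcal H(n)$ is irreducible. By Lemma \ref{closedlem}, $\Ann\pi\subset\Ann\pi'$ for all $\pi\in X$ and $\pi'\in X'$. So $\m^2V_{\pi'}=0$ for every $\pi'\in X'$.

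Choose $\pi$ and $\pi'$ for which $(\pi,\pi',v)$ is one of our triples for a dense set of $v$, and let $E=V_{\pi'}$. Then $\m E$ lies in the socle, so $\dim\m E\le3$. For these $v$ we have $E/Rv\cong R/\m^2$. Hence $\m E\cap Rv$ has codimension two in $\m E$, and $\dim\m v\le1$. Since $\m v$ is spanned by $xv$ and $yv$, this is a closed condition on $v$. So it holds for every vector of $E$. But a lift $u$ of a generator of $E/Rv\cong R/\m^2$ has $\dim\m u\ge2$, a contradiction.
\end{proof}

\begin{example}
The second clause of (c) cannot be omitted. Let $n=5$. The cyclic pairs with Hilbert function $(1,2,2)$ have $\sigma=2$ and defect $2$. The module $E=\m/\m^3$ has a three-dimensional socle and a seven-dimensional endomorphism algebra, so its orbit has defect $6$. It is killed by the annihilator of each of those cyclic pairs. For general $v$, the quotient $E/Rv$ is cyclic of length two.
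\end{example}

\section{Arcs of commuting pairs and the conormal module}\label{sec2}
Until Section \ref{conseqsec} we let $S=K[[t,x,y]]$. For an ideal $J\subset S$ of finite colength we set
\[
\varepsilon(J)=\ell(S/J^2)-4\,\ell(S/J)=\ell(J/J^2)-3\,\ell(S/J).
\]
We will treat $K[[t]]$ as a ring of coefficients, much as A.~Wadsworth does for two commuting matrices \cite{Wa}. Arguments that extend a statement across codimension two by means of the dimension of the punctual Hilbert scheme are familiar from the work of M.~Haiman \cite{Ha}.

\subsection{A variety of two commuting pairs}
By a theorem of T.~Motzkin and O.~Taussky \cite{MT}, and of M.~Gerstenhaber \cite{Ge}, $\mathcal M(n)$ is irreducible of dimension $n^2+n$.

\begin{definition}
Let $\mathcal U\subset\mathcal M^\circ(n)\times\mathcal M^\circ(n)$ be the set of $(\pi,\pi')$ such that $\pi'$ is conjugate to $\pi$. Let $\mathcal Y$ be its closure in $\mathcal M^\circ(n)\times\mathcal M(n)$. We set $\mathcal W=\mathcal Y\times V$ and $d=2n^2+n$.
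\end{definition}

For $p\in\mathbb A^2$ we denote by $n_p(\pi)$ the dimension of the summand of $V_\pi$ supported at $p$.

\begin{lemma}\label{Ylem}
$\mathcal W$ is irreducible of dimension $d$. For $(\pi,\pi')\in\mathcal Y$ we have $\Ann\pi\subset\Ann\pi'$, and $n_p(\pi)=n_p(\pi')$ for all $p$. Moreover, $\mathcal U$ is the open subset of $\mathcal Y$ where $\pi'$ is cyclic.
\end{lemma}
\begin{proof}
The set $\mathcal U$ is the image of $\mathcal M^\circ(n)\times\mathrm{GL}_n$. The fibres are cosets of the unit group of $K[A,B]$, which has dimension $n$. So $\mathcal Y$ is irreducible of dimension $2n^2$. The inclusion of annihilators follows from Lemma \ref{closedlem}. The polynomial $\det(z-\alpha A-\beta B)$ in $z,\alpha,\beta$ is the same for $\pi$ and $\pi'$ on $\mathcal U$, hence on $\mathcal Y$, and it determines the $n_p$. If $\pi'$ is cyclic, then both annihilators have colength $n$, so they are equal and the modules are isomorphic.
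\end{proof}

Let $w=(\pi,\pi',v)\in\mathcal W$, and suppose $m=n_p(\pi)\ge1$. Restrict $\pi$ and $\pi'$ to their summands at $p$, translate $p$ to the origin, and take the component of $v$ in the summand of $V_{\pi'}$. This gives the \emph{local triple} of $w$ at $p$. It is an element of $\mathcal H(m)\times\mathcal H(m)\times K^m$, defined up to the action of $\mathrm{GL}_m\times\mathrm{GL}_m$.

\begin{lemma}\label{countlem}
Fix $c\ge0$. For each $m\ge1$, let $X(m)\subset\mathcal H(m)\times\mathcal H(m)\times K^m$ be an invariant constructible set of dimension at most $2(m^2-1)+m-c$. Then the set of $(w,p)\in\mathcal W\times\mathbb A^2$ whose local triple lies in some $X(m)$ has dimension at most $d-c$.
\end{lemma}
\begin{proof}
Fix the multiplicities $n_1,\dots,n_k$ of the points $p=p_1,\dots,p_k$ of the common support of $V_\pi$ and $V_{\pi'}$. Then $(w,p)$ is determined by the $k$ points, two decompositions of $V$ into subspaces of dimensions $n_i$, and $k$ local triples. By Proposition \ref{defectprop}(i), the number of parameters is at most
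\[
2k+2\Bigl(n^2-\sum n_i^2\Bigr)+\sum\bigl(2(n_i^2-1)+n_i\bigr)-c=d-c.\qedhere
\]
\end{proof}

\begin{corollary}\label{codimcor}
The complement of $\mathcal U\times V$ in $\mathcal W$ has codimension at least two.
\end{corollary}
\begin{proof}
A non-cyclic module of finite length has a non-cyclic summand at some point. So Lemma \ref{countlem} applies with $c=2$, by Proposition \ref{defectprop}(i).
\end{proof}

\subsection{The length of the square along an arc}
By a \emph{chart} we mean a nonempty affine open subset $\Omega\subset\mathcal W$ for which there are fixed monomials $m_1,\dots,m_n$ and a fixed vector $u$ such that, at each $(\pi,\pi',v)\in\Omega$,
\begin{enumerate}[a.]
\item the $m_j$ form a basis of $R/\Ann\pi$;
\item $u$ generates the $R$-module $V_{\pi'}/Rv$.
\end{enumerate}
Both conditions are open. So each point of $\mathcal W$ at which $V_{\pi'}/Rv$ is cyclic lies in a chart.

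Fix a chart, and let $\cO$ be the integral closure of its coordinate ring. Then $\Spec\cO$ is a normal variety of dimension $d$, finite over $\Omega$. We have two $\cO[x,y]$-modules that are free of rank $n$ over $\cO$. The first is the algebra $F=\cO[A,B]$ generated by the universal pair $\pi$, with basis $m_1,\dots,m_n$. The second is $E=\cO^n$, with the action of the universal pair $\pi'$. By Lemma \ref{Ylem} there is a homomorphism
\[
\gamma:F\to E,\qquad \gamma(1)=v .
\]
Let $\Delta=\det\gamma$. It vanishes exactly where $v$ is not a cyclic vector for $\pi'$, so $\Delta\neq0$. By (b) and Nakayama's lemma,
\[
Q=\coker\gamma\cong\cO[x,y]/\mathfrak J
\]
for an ideal $\mathfrak J$. This ideal contains a monic polynomial in $x$ and one in $y$, so $\cO[x,y]/\mathfrak J^2$ is a finite $\cO$-module.

Recall that Fitting ideals commute with base change. Over a discrete valuation ring, the order of the ideal $\Fitt_0$ of a finite module is the length of the module.

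\begin{theorem}\label{divthm}
There is an ideal $\mathfrak a\subset\cO$ such that the $\cO$-module $\cO[x,y]/\mathfrak J^2$ satisfies
\[
\Fitt_0\bigl(\cO[x,y]/\mathfrak J^2\bigr)=\Delta^4\mathfrak a .
\]
\end{theorem}
\begin{proof}
As $\cO$ is normal, it suffices to show divisibility by $\Delta^4$ at each height one prime $\mathfrak q$ containing $\Delta$. Let $\mathcal U_1\subset\mathcal U$ be the dense open set where the first matrix of $\pi'$ has $n$ distinct eigenvalues. Over each point of $\mathcal U$, a general $v$ is a cyclic vector. So the zeros of $\Delta$ lying over $\mathcal U\setminus\mathcal U_1$ have dimension at most $d-2$. Together with Corollary \ref{codimcor}, this shows that the generic point of $V(\mathfrak q)$ lies over $\mathcal U_1$.

Let $O'$ be a complete discrete valuation ring with algebraically closed residue field that dominates $\cO_{\mathfrak q}$. By Hensel's lemma, $E\otimes O'$ is a direct sum of $n$ free modules of rank one. On these $(x,y)$ acts by scalars $(\alpha_i,\beta_i)$, and the $\alpha_i$ are distinct in the residue field. Write $v=(v_1,\dots,v_n)$ accordingly. Then $Q\otimes O'=\bigoplus O'/(v_i)$, and $\mathfrak J\,O'[x,y]$ is the product of the pairwise comaximal ideals
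\[
\mathfrak J_i=(x-\alpha_i,\ y-\beta_i,\ v_i).
\]
As an $O'$-module, $O'[x,y]/\mathfrak J_i^2\cong O'/(v_i^2)\oplus\bigl(O'/(v_i)\bigr)^2$, which has length $4\ord v_i$. So the Fitting ideal has order $4\sum\ord v_i=4\,\ell(Q\otimes O')=4\ord\Delta$.
\end{proof}

An \emph{arc} is a $K$-algebra homomorphism $\varphi:\cO\to K[[t]]$ with $\varphi(\Delta)\ne0$. Its \emph{center} is the point of $\Spec\cO$ obtained by setting $t=0$. Every point is the center of an arc: take a curve through the point that is not contained in $V(\Delta)$, normalize, and complete.

For an arc $\varphi$, the algebra $Q_\varphi=Q\otimes_{\cO}K[[t]]$ has finite length $\ord\varphi(\Delta)$. It is a product of local algebras indexed by points $p\in\mathbb A^2$. After translating $p$ to the origin, we write the factor at $p$ as $S/J_{\varphi,p}$. Theorem \ref{divthm} gives
\begin{equation}\label{arceq}
\sum_p\varepsilon(J_{\varphi,p})=\ord\varphi(\mathfrak a).
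\end{equation}

The next lemma shows that every Artinian quotient of $S$ occurs in this way, after a harmless base change.

\begin{lemma}\label{realizelem}
Let $J\subset S$ be a proper ideal of finite colength. There are an integer $n$, a chart, a finite extension $K[[t]]\subset K[[t']]$, and an arc $\varphi:\cO\to K[[t']]$ such that
\[
Q_\varphi\cong (S/J)\otimes_{K[[t]]}K[[t']]
\]
as algebras over $K[[t']][x,y]$.
\end{lemma}
\begin{proof}
Write $O=K[[t]]$. Choose $N$ with $t^N,x^N,y^N\in J$, and let $s$ be the socle dimension of $S/J$. The ring $\Gamma=S/(t^N,x^N,y^N)$ is self-injective, so $S/J$ embeds in $\Gamma^s$. Let
\[
D=R/(x^N,y^N)^s,\qquad n=\dim_KD,\qquad F_0=D\otimes_KO .
\]
Since $x^N,y^N$ is a regular sequence, the ideal $(x^N,y^N)^{s-1}D$ is free of rank $s$ over $R/(x^N,y^N)$. Hence $\Gamma^s$, and with it $S/J$, embeds in $F_0/t^NF_0\cong t^{-N}F_0/F_0$. Let $E_0\subset t^{-N}F_0$ be the inverse image of $S/J$. It is an $O[x,y]$-module, free of rank $n$ over $O$, and $E_0/F_0\cong S/J$.

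Choose a $K$-basis of $D$ and an $O$-basis of $E_0$. The actions of $x,y$ on $F_0$ and on $E_0$ give a constant cyclic pair $\pi$ and a pair $\pi'$ with entries in $O$. These are conjugate over the fraction field of $O$. Taking $v=1\in F_0\subset E_0$, we obtain a morphism $\Spec O\to\mathcal W$. At its closed point $V_{\pi'}/Rv=S/(J,t)$ is cyclic, so the morphism factors through a chart $\Omega$. Along it, $\gamma$ is the inclusion $F_0\subset E_0$.

It remains to lift to the normalization. The ring $\cO\otimes_{K[\Omega]}O$ is finite over $O$ and has a prime lying over $(0)$. The integral closure of the quotient by this prime is a complete discrete valuation ring, finite over $O$, with residue field $K$. So it has the form $K[[t']]$, and we take for $\varphi$ the induced map.
\end{proof}

The base change in Lemma \ref{realizelem} is finite and free. It multiplies $\varepsilon(J)$ by its degree. It also preserves the socle dimension, because its closed fibre is Gorenstein. Since $Q_\varphi$ is local, \eqref{arceq} gives the following.

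\begin{theorem}\label{ineqthm}
Every ideal $J\subset S$ of finite colength satisfies $\varepsilon(J)\ge0$.
\end{theorem}

\subsection{The non-Gorenstein locus}
We begin with the case to which all others will be reduced. It is a standard argument with Koszul homology.

\begin{lemma}\label{fourlem}
Suppose that $J\subset S$ has finite colength and is generated by four elements. If $S/J$ is not Gorenstein, then $\varepsilon(J)>0$.
\end{lemma}
\begin{proof}
Let $\mathcal A=S/J$. The first Koszul homology on the four generators is $\Ext^3_S(\mathcal A,S)$, the canonical module $\omega$ of $\mathcal A$ \cite[Theorem 1.6.16]{BH}. It has length $\ell(\mathcal A)$, and there is an exact sequence
\[
\omega\to\mathcal A^4\to J/J^2\to0 .
\]
If the first map were injective, it would split, as $\omega$ is an injective $\mathcal A$-module. Then $\omega$ would be free, and $\mathcal A$ would be Gorenstein. So the image has length less than $\ell(\mathcal A)$, and $\ell(J/J^2)>3\ell(\mathcal A)$.
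\end{proof}

We use the following bound of W.~Bruns, in which $I_k$ is the ideal of $k\times k$ minors. By localization, it applies to each minimal prime of $I_k(\psi)$.

\begin{theorem}[Bruns \cite{Bru}]\label{brunsthm}
Let $\psi$ be an $a\times b$ matrix over a Noetherian ring. If $I_{k+1}(\psi)=0$ and $I_k(\psi)$ is a proper ideal, then $I_k(\psi)$ has height at most $a+b-2k+1$.
\end{theorem}

Fix a chart. Let $^*$ denote the dual over $\cO$, and consider the $\cO[x,y]$-module
\[
L=\coker(\gamma^*:E^*\to F^*).
\]
We denote its support in $\Spec\cO\times\mathbb A^2$ by $\mathcal Z$. We let $\mathcal Z_2\subset\mathcal Z$ be the closed subset where $L$ needs at least two generators.

For an arc $\varphi$ with center $w$, the module $L\otimes_{\cO}K[[t]]=\Ext^1_{K[[t]]}(Q_\varphi,K[[t]])$ is the canonical module of $Q_\varphi$. Thus the socle dimension of $S/J_{\varphi,p}$ is the number of generators of $L$ at $(w,p)$. In particular,
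\begin{equation}\label{goreq}
S/J_{\varphi,p}\text{ is not Gorenstein}\iff (w,p)\in\mathcal Z_2 .
\end{equation}
The local triple of a point of $\Spec\cO$ means that of its image in $\mathcal W$.

\begin{lemma}\label{Zlem}
Let $(w,p)\in\mathcal Z_2$ have local triple $(\pi_p,\pi'_p,v_p)$. Put $s=\sigma(\pi_p)$ and $\tau=\sigma(\pi'_p)$.
\begin{enumerate}[i.]
\item For each arc $\varphi$ with center $w$, the socle dimension of $S/J_{\varphi,p}$ lies between $2$ and $s$. The ideal $J_{\varphi,p}$ is generated by $\tau+2$ elements.
\item Each irreducible component of $\mathcal Z_2$ through $(w,p)$ has dimension at least $d-\tau-5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the local ring of $\cO[x,y]$ at $(w,p)$. The fibre of $F^*$ at $w$, localized at $p$, is the dual of a cyclic module in two variables with socle dimension $s$. By the Hilbert--Burch theorem it has $s$ generators and $s+1$ relations. As $F^*$ is flat over $\cO$, Nakayama's lemma shows that $F^*\otimes\Lambda$ also has a presentation with $s$ generators and $s+1$ relations. Similarly, $E^*\otimes\Lambda$ has $\tau$ generators. Hence
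\begin{equation}\label{preseq}
L\otimes\Lambda=\coker\psi,\qquad\psi\text{ an } s\times(s+1+\tau)\text{ matrix over }\Lambda .
\end{equation}

This gives the first claim of (i). Let
\[
0\to S^{b_3}\to S^{b_2}\to S^{b_1}\to S
\]
be the minimal resolution of $S/J_{\varphi,p}$. Its dual is the minimal resolution of the canonical module. That module also has the presentation induced by \eqref{preseq}, so $b_2-b_3\le\tau+1$. Therefore $b_1=b_2-b_3+1\le\tau+2$.

For (ii), we first show that every component of $\mathcal Z$ has dimension $d-1$. The module $L$ has projective dimension at most one over $\cO$, and it is killed by $\Delta$. By the Auslander--Buchsbaum formula, each associated prime $\mathfrak q$ of $L$ in $\cO$ has $\operatorname{depth}\cO_{\mathfrak q}=1$. Since $\cO$ is normal, $\mathfrak q$ has height one. A minimal prime of $L$ in $\cO[x,y]$ contracts to such a $\mathfrak q$, and $\mathcal Z$ is finite over $\Spec\cO$. This proves the claim.

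Near $(w,p)$ we have $\mathcal Z=V(I_s(\psi))$ and $\mathcal Z_2=V(I_{s-1}(\psi))$. Apply Theorem \ref{brunsthm} over $\Lambda/I_s(\psi)$ with $k=s-1$. Each component of $\mathcal Z_2$ through $(w,p)$ has codimension in $\mathcal Z$ at most
\[
s+(s+1+\tau)-2(s-1)+1=\tau+4 .\qedhere
\]
\end{proof}

\begin{theorem}\label{equalthm}
Let $J\subset S$ be a proper ideal of finite colength. Then $\varepsilon(J)=0$ if and only if $S/J$ is Gorenstein.
\end{theorem}
\begin{proof}
Suppose that $\varepsilon(J)=0$ and that $S/J$ is not Gorenstein. Take the chart and arc of Lemma \ref{realizelem}, and let $w_1$ be the center of the arc. By \eqref{arceq}, $w_1\notin V(\mathfrak a)$. By \eqref{goreq}, $(w_1,0)\in\mathcal Z_2$. Let $\mathcal X$ be an irreducible component of $\mathcal Z_2$ through $(w_1,0)$. It has a dense open subset $\mathcal X^\circ$ on which $w\notin V(\mathfrak a)$, and on which the integer $\tau$ of Lemma \ref{Zlem} is constant.

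Let $(w,p)\in\mathcal X^\circ$, and let $\varphi$ be an arc with center $w$. The sum \eqref{arceq} is zero, and its terms are non-negative by Theorem \ref{ineqthm}. So $J'=J_{\varphi,p}$ satisfies $\varepsilon(J')=0$, while $S/J'$ is not Gorenstein. By Lemma \ref{fourlem}, $J'$ needs at least five generators. Lemma \ref{Zlem}(i) then gives $\tau\ge3$.

We claim that the local triple $(\pi_p,\pi_p',v_p)$ belongs to $\mathcal T_\tau(m)$, where $m=n_p(\pi)$. Conditions (a) and (b) of Definition \ref{tripledef} follow from Lemmas \ref{Ylem} and \ref{Zlem}(i). The module $V_{\pi'_p}/Rv_p=S/(J',t)$ is cyclic. Suppose that $\sigma(\pi_p)=2$ and that this module does not map onto $R/\m^2$. Then $S/J'$ has embedding dimension at most two, and socle dimension two. So $J'$ contains a regular parameter, and modulo this parameter it has three generators, by the Hilbert--Burch theorem. Thus $J'$ has four generators, which we have excluded. This proves the claim.

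Now $\Spec\cO\to\mathcal W$ has finite fibres. Proposition \ref{tripleprop} and Lemma \ref{countlem} therefore give
\[
\dim\mathcal X=\dim\mathcal X^\circ\le d-\tau-6 .
\]
But Lemma \ref{Zlem}(ii), applied at a point of $\mathcal X^\circ$, gives $\dim\mathcal X\ge d-\tau-5$. This contradiction shows that $\varepsilon(J)=0$ forces $S/J$ to be Gorenstein.

The converse is known, and we recall the reason. If $S/J$ is Gorenstein, then $J$ is generated by the submaximal Pfaffians of an alternating matrix $(a_{ij})$ of odd size, with entries in the maximal ideal \cite{BE}. Let $I\subset T=S[[X_{ij}]]$ be the Pfaffian ideal of the generic alternating matrix of that size. It is a Gorenstein prime of height three, and $T/I^2$ is Cohen--Macaulay \cite{He}. The elements $X_{ij}-a_{ij}$ form a system of parameters for $T/I$, and they specialize $(T,I)$ to $(S,J)$. As $T/I^2$ has length four at the generic point of $T/I$, comparing multiplicities gives $\ell(S/J^2)=4\,\ell(S/J)$.
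\end{proof}

\subsection{The conormal module in height three}\label{conseqsec}
Let $T$ be a regular local ring containing a field. By Cohen's theorem its completion is a power series ring over a field. Extending that field to its algebraic closure $K$ gives a faithfully flat map
\begin{equation}\label{basechangeeq}
T\to K[[z_1,\dots,z_e]],\qquad e=\dim T,
\end{equation}
under which the maximal ideal of $T$ generates the maximal ideal. This map preserves lengths and heights of ideals. It both preserves and reflects the Cohen--Macaulay and Gorenstein properties of quotients. Taking $e=3$, we see that Theorem \ref{thm2} follows from Theorems \ref{ineqthm} and \ref{equalthm}.

\begin{theorem}\label{vascthm}
Let $T$ be a regular local ring containing a field. Let $I$ be a perfect ideal of height three that is generically a complete intersection. The following are equivalent.
\begin{enumerate}[i.]
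\item $I/I^2$ is Cohen--Macaulay.
\item $T/I^2$ is Cohen--Macaulay.
\item $T/I$ is Gorenstein.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (i) and (ii) follows from the exact sequence
\[
0\to I/I^2\to T/I^2\to T/I\to0 .
\]
Under \eqref{basechangeeq}, minimal primes of the extended ideal contract to minimal primes of $I$, so the extended ideal is again generically a complete intersection. We may thus assume that $T=K[[z_1,\dots,z_e]]$.

Choose $e-3$ general linear forms $\mathbf z$, which are a system of parameters for $T/I$. Let $S=T/(\mathbf z)\cong K[[t,x,y]]$ and $J=IS$. At each minimal prime $\mathfrak p$ of $I$, the ideal $I_{\mathfrak p}$ is generated by a regular sequence of length three. So $\ell(T_{\mathfrak p}/I_{\mathfrak p}^2)=4\,\ell(T_{\mathfrak p}/I_{\mathfrak p})$. By the associativity formula for multiplicities, and since $T/I$ is Cohen--Macaulay,
\[
\operatorname{mult}(\mathbf z;T/I^2)=4\operatorname{mult}(\mathbf z;T/I)=4\,\ell(S/J).
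\]
Now $T/I^2$ is Cohen--Macaulay if and only if this multiplicity equals $\ell(S/J^2)$ \cite[Section 4.7]{BH}, that is, if and only if $\varepsilon(J)=0$. By Theorem \ref{equalthm} this holds exactly when $S/J$ is Gorenstein, and so exactly when $T/I$ is.
\end{proof}

We write $I^{(2)}$ for the second symbolic power of $I$.

\begin{corollary}
Let $T$ be a regular local ring containing a field.
\begin{enumerate}[i.]
\item For $I$ as in Theorem \ref{vascthm}, the Cohen--Macaulay locus of $I/I^2$ in $\Spec T/I$ is the Gorenstein locus of $T/I$.
\item Let $\dim T=4$, and let $I$ be a radical ideal all of whose minimal primes have height three. Then $I^{(2)}=I^2$ if and only if $T/I$ is Gorenstein.
\item Let $I$ be the homogeneous ideal of a nonempty finite set of points in $\mathbb P^3_K$. Then $I^2$ is saturated if and only if the set is arithmetically Gorenstein.
\end{enumerate}
\end{corollary}
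\begin{proof}
For (i), apply Theorem \ref{vascthm} to the localizations of $T$. In (ii), the ring $T/I$ is reduced of dimension one, so $I$ is perfect and generically a complete intersection. The ring $T/I^2$ is Cohen--Macaulay exactly when it has no embedded prime, that is, when $I^{(2)}=I^2$. Part (iii) is (ii) at the vertex of the cone.
\end{proof}

\begin{remark}
The height enters through Lemma \ref{countlem}. There the two parameters for each point of the support exactly balance the $-1$ in the bound $\dim\mathcal H(m)\le m^2-1$, which is used twice. In height $c$ one would need $(c-1)$-tuples of commuting nilpotent matrices. For $c\ge4$ these form larger families, and the balance is lost. The examples of \cite{MX} show that some restriction on the height is necessary.
\end{remark}

\noindent{\bf Question.} Do Theorems \ref{thm1} and \ref{thm2} hold in mixed characteristic? We have not treated that case. Our argument writes a three-dimensional regular local ring as a power series ring in two variables over a discrete valuation ring, and a ramified regular local ring need not have this form.

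\end{document}
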